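\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Separating MCF from the heat flow]{An elementary way to separate the mean curvature flow of entire graphs from the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Drugan and Nguyen showed that an entire graph over $\R^n$, $n\geq 2$, can converge to one constant under the heat flow while its mean curvature flow converges to another constant, or oscillates forever. We give a short proof of both results. In place of Angenent's shrinking torus, we use one application of the weak maximum principle, with a Gaussian and a paraboloid as barriers.
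\end{abstract}

\section{Introduction}

Let $u:\R^n\times[0,\infty)\to\R$ solve the {\bf graphical mean curvature flow (MCF)}
\begin{gather}
\label{eq:mcf}
\frac{\partial u}{\partial t}=\sqrt{1+|Du|^2}\,\operatorname{div}\left(\frac{Du}{\sqrt{1+|Du|^2}}\right),
\qquad u(\cdot,0)=u_0,
\end{gather}
and let $v$ be the bounded solution of the {\bf heat equation}
\begin{gather}
\label{eq:heat}
\frac{\partial v}{\partial t}=\Delta v,\qquad v(\cdot,0)=u_0 .
\end{gather}
For $n=1$ and $u_0\in C^{2,\alpha}(\R)$, Nara and Taniguchi~\cite{NT} proved that $u-v$ tends to zero as $t\to\infty$. Nara~\cite{Nara} obtained the analogous result for bounded radial graphs in higher dimensions. Drugan and Nguyen~\cite{DN} then showed that it fails for general graphs in every dimension $n\geq2$.

This note gives a simpler proof of their two theorems. The initial graphs below are smooth, and they are bounded together with each of their derivatives. In particular, they lie in $C^{2,\alpha}(\R^n)$ for every $\alpha\in(0,1]$.

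\begin{theorem}
\label{thm:main}
Let $n\geq2$ and $\ve>0$. There are an initial graph $u_0\geq0$ and a constant $c_0\in[0,\ve)$ such that the solutions of \eqref{eq:mcf} and \eqref{eq:heat} satisfy
\[
u(\cdot,t)\to c_0\quad\text{and}\quad v(\cdot,t)\to1
\]
uniformly on $\R^n$ as $t\to\infty$.
\end{theorem}

\begin{theorem}
\label{thm:osc}
Let $n\geq2$ and $\ve>0$. There is an initial graph $w_0\geq0$ whose heat flow converges to $1$ uniformly on $\R^n$ as $t\to\infty$, and whose mean curvature flow $w$ satisfies
\[
\liminf_{t\to\infty}w(0,t)\leq\ve,\qquad \limsup_{t\to\infty}w(0,t)\geq1 .
\]
\end{theorem}

The examples are modeled on those of \cite{DN}, where the first one is attributed to Kleiner. They consist of thin spikes whose volume is retained by the heat flow and quickly lost by the mean curvature flow. In \cite{DN}, each spike is threaded through a copy of Angenent's self-shrinking torus~\cite{Ang}, and the height is estimated on a moving domain outside the tori. The heat flow is handled by the stabilization theorems of \cite{RE,Kam}. The second example also needs shrinking spheres and an oscillating solution of the curve shortening flow from \cite{NT}.

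We need none of these tools. Our idea is to estimate $e^{-u/\delta}$ from below instead of $u$ from above. A spike of any height then becomes a dip of depth at most one. After multiplication by $e^{t/\delta^2}$, this function is a supersolution of a linear equation, and for $n\geq2$ a Gaussian shows that narrow dips fill in. The same linear estimate, applied at large scales, produces the oscillation in Theorem~\ref{thm:osc}.

The barriers themselves are classical. The paraboloid is the analogue of the shrinking sphere. Gaussians have been used along the flow since Huisken's monotonicity formula~\cite{Hui}; see \cite{LW} for a recent use of the forward kernel. Exponential weights in the height occur in gradient estimates such as \cite{CM}. Proposition~\ref{prop:spikes} is in the spirit of Brakke's clearing out lemma~\cite{Bra}, which Clutterbuck and Schn\"urer~\cite{CS} applied to perturbations of entire graphs.

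We quote only two facts about \eqref{eq:mcf}, and versions of both are also used in \cite{DN}.

\smallskip
\noindent{\bf Existence} (Ecker--Huisken \cite[Corollary 3.2, Proposition 4.4, Theorem 4.6]{EH}). If $u_0$ is smooth with bounded derivatives, then \eqref{eq:mcf} has a smooth solution for all $t\geq0$. Its gradient is bounded, and its second fundamental form is $O(t^{-1/2})$. Hence, for a constant $C$ depending on $u_0$,
\begin{equation}
\label{eq:decay}
|D^2u(\cdot,t)|\leq Ct^{-1/2}.
\end{equation}

\noindent{\bf Comparison} (\cite{BBBL}; see also \cite[Theorem A.1]{CSS}). Two solutions with bounded gradient that are ordered at some time remain ordered. Thus the solution is unique and has the periods of $u_0$. Moreover, $\sup u(\cdot,t)$ is non-increasing and $\inf u(\cdot,t)$ is non-decreasing.

\section{A Gaussian barrier}
\label{sec:barrier}

Given a solution $u$ of \eqref{eq:mcf}, define the linear operator
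\[
L=\frac{\partial}{\partial t}-a^{ij}D_{ij},\qquad a^{ij}=\delta_{ij}-\frac{D_iu\,D_ju}{1+|Du|^2},
\]
so that \eqref{eq:mcf} reads $Lu=0$. The matrix $a=(a^{ij})$ has $n-1$ eigenvalues equal to $1$, and the remaining one is $(1+|Du|^2)^{-1}$. Therefore, however steep the graph is,
\begin{equation}
\label{eq:a}
0\leq a\leq I\qquad\text{and}\qquad 1\leq\tr a\leq n .
\end{equation}
The inequality $\tr a\geq1$ is where we use $n\geq2$.

\begin{lemma}
\label{lem:fill}
Let $x_0,y\in\R^n$ and $r,R>0$. Suppose that $\eta$ is smooth, $\eta\geq0$, and $L\eta\geq0$ on $\R^n\times[0,\infty)$. If $\eta(\cdot,0)\geq1$ on $B_R(x_0)\setminus B_r(y)$, then
\[
\eta(x_0,t)\geq1-\frac{2r}{\sqrt t}-\frac{2nt}{R^2}\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Write $z=x-y$ and $s=t+r^2$, and set
\[
G=\frac{2r}{\sqrt s}\,e^{-|z|^2/(4s)},\qquad P=\frac{|x-x_0|^2+2nt}{R^2}.
\]
By \eqref{eq:a},
\[
LG=\left(\frac{\tr a-1}{2s}+\frac{|z|^2-a^{ij}z_iz_j}{4s^2}\right)G\geq0,
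\qquad LP=\frac{2(n-\tr a)}{R^2}\geq0 .
\]
The functions $\eta$, $G$, and $P$ are non-negative, and at each point of the parabolic boundary of $B_R(x_0)\times[0,\infty)$ one of them is at least $1$. Indeed, $P\geq1$ when $|x-x_0|=R$, while at $t=0$ we have $G\geq2e^{-1/4}>1$ on $B_r(y)$ and $\eta\geq1$ on the rest of $B_R(x_0)$. The weak maximum principle gives $\eta+G+P\geq1$ in the whole cylinder. Now evaluate at $x=x_0$, where $G\leq 2r/\sqrt t$ and $P=2nt/R^2$.
\end{proof}

From now on we fix $\delta$ with $0<\delta<\min\left(\frac{\ve}{2},\frac1{10n}\right)$ and put
\[
U=\bigcup_{m\in\Z^n}B_{\delta^2}(m).
\]
The next estimate makes no assumption on the height of $u_0$ over $U$.

\begin{proposition}
\label{prop:spikes}
Let $u$ solve \eqref{eq:mcf}. If $u_0\leq0$ on $B_{1/4}(x_0)\setminus U$, then $u(x_0,\delta^2)\leq2\delta$.
\end{proposition}

\begin{proof}
Let $\eta=\exp(t/\delta^2-u/\delta)$. Since $Lu=0$,
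\[
L\eta=\frac{\eta}{\delta^2}\left(1-a^{ij}D_iu\,D_ju\right)=\frac{\eta}{\delta^2(1+|Du|^2)}>0 .
\]
The ball $B_{1/4}(x_0)$ meets at most one of the balls that make up $U$, and $\eta(\cdot,0)\geq1$ on the rest of $B_{1/4}(x_0)$. Lemma~\ref{lem:fill} with $R=\frac14$ and $r=t=\delta^2$ gives
\[
\exp\left(1-\frac{u(x_0,\delta^2)}{\delta}\right)\geq1-2\delta-32n\delta^2>\frac12>e^{-1}. \qedhere
\]
\end{proof}

\section{A periodic graph}

In this section we prove Theorem~\ref{thm:main}.

\subsection{The initial graph $u_0$}
Choose a smooth function $\beta\geq0$ with compact support in $B_{\delta^2}(0)$ and $\int\beta=1$, and let
\[
u_0(x)=\sum_{m\in\Z^n}\beta(x-m).
\]
This function is periodic, vanishes outside $U$, and has integral $1$ over each cube $Q_m=m+[-\frac12,\frac12]^n$, $m\in\Z^n$.

\subsection{Evolution by mean curvature flow}
As in \cite{DN}, convergence comes from periodicity and \eqref{eq:decay}. The gradient of $u(\cdot,t)$ vanishes at a maximum point, and there is a minimum point within distance $\sqrt n$ of it. Taylor's formula gives
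\[
\max u(\cdot,t)-\min u(\cdot,t)\leq \tfrac n2\,Ct^{-1/2}.
\]
The maximum is non-increasing and the minimum is non-decreasing, so $u(\cdot,t)$ converges uniformly to a constant $c_0$. Proposition~\ref{prop:spikes} applies at every $x_0\in\R^n$, and therefore
\[
0\leq c_0\leq\max u(\cdot,\delta^2)\leq2\delta<\ve .
\]

\subsection{Evolution by heat flow}
The following standard fact completes the proof of Theorem~\ref{thm:main}. We state it without periodicity so that it also covers the second example.

\begin{lemma}
\label{lem:heat}
If $f$ is bounded and continuous and $\int_{Q_m}f=1$ for all $m\in\Z^n$, then the heat flow $v$ of $f$ converges to $1$ uniformly on $\R^n$.
\end{lemma}

\begin{proof}
Fix $(x,t)$, let $K(y)=(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)}$, and let $K_m$ be the mean of $K$ on $Q_m$. Since $f-1$ has mean zero on each cube, the Poincar\'e inequality gives
\[
|v(x,t)-1|=\Big|\sum_{m}\int_{Q_m}(K-K_m)(f-1)\Big|
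\leq C_1\int_{\R^n}|DK|=\frac{C_2}{\sqrt t},
\]
where $C_1$ and $C_2$ depend only on $n$ and $\sup|f|$.
\end{proof}

\begin{remark}
The example in \cite{DN} is non-negative, but the theorem stated there does not require this. If $u_0$ may change sign, scaling can replace Section~\ref{sec:barrier} in the proof of Theorem~\ref{thm:main}. Take $\beta(x)=b(\rho)$ with $\rho=|x|$ and $b'\leq0$, and let $\mu(t)=\int_{Q_0}u(\cdot,t)$. On $Q_0$ at $t=0$ we have $u_t=(\arctan b')'+(n-1)b'/\rho$, so an integration by parts gives
\[
\mu'(0)=(n-1)\,|S^{n-1}|\int_0^\infty(b'-\arctan b')\,\rho^{n-2}\,d\rho<0 .
\]
The limit $c_0$ exists by periodicity alone, and since $\mu$ is not constant, $\mu(\tau)\neq c_0$ for some $\tau$. With $\lambda=1/(\mu(\tau)-c_0)$, the function $\lambda\big(u(x/\lambda,\tau+t/\lambda^2)-c_0\big)$ is a mean curvature flow that tends uniformly to $0$. Its initial graph is periodic with mean $1$, so the heat flow of that graph tends uniformly to $1$.
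\end{remark}

\section{An oscillating graph}

We now prove Theorem~\ref{thm:osc}. Following \cite{NT,DN}, we let the initial graph alternate between two behaviors on regions of factorial size.

\subsection{The initial graph $w_0$}
For $k\geq3$, consider the annuli
\[
A_k=\{x\in\R^n: k!+1\leq|x|\leq(k+1)!\}.
\]
Consecutive annuli are at distance $1$, so there is a smooth $\phi:\R^n\to[0,1]$ with bounded derivatives such that $\phi=1$ on $A_k$ for even $k$ and $\phi=0$ on $A_k$ for odd $k$. We add to each cube a spike that carries the missing volume:
\[
w_0(x)=\phi(x)+\sum_{m\in\Z^n}\Big(1-\int_{Q_m}\phi\Big)\beta(x-m).
\]
The coefficients in the sum lie in $[0,1]$. Hence $w_0$ is bounded together with each of its derivatives, $w_0\geq\phi$ everywhere, and $w_0=\phi$ outside $U$.

\subsection{Evolution by heat flow}
By construction, $\int_{Q_m}w_0=1$ for every $m$. Lemma~\ref{lem:heat} shows that the heat flow of $w_0$ converges uniformly to $1$.

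\subsection{Evolution by mean curvature flow}
Let $w$ be the mean curvature flow of $w_0$ and let $M=\sup w_0$. Then $0\leq w\leq M$ and $M\geq1>2\delta$. Set
\[
r_k=k!+2,\qquad R_k=(k+1)!-1,\qquad t_k=r_kR_k,\qquad E_k=B_{R_k}(0)\setminus B_{r_k}(0).
\]
Every ball of radius $\frac14$ centered in $E_k$ lies in $A_k$. Lemma~\ref{lem:fill}, with $x_0=y=0$, says that a non-negative supersolution $\eta$ with $\eta(\cdot,0)\geq1$ on $E_k$ satisfies
\begin{equation}
\label{eq:theta}
\eta(0,t_k)\geq1-\theta_k,\qquad\text{where }\ \theta_k=2\sqrt{\frac{r_k}{R_k}}+2n\,\frac{r_k}{R_k}\to0\ \text{ as }k\to\infty .
\end{equation}

If $k$ is even, then $w_0\geq1$ on $E_k$, and \eqref{eq:theta} with $\eta=w$ gives
\[
w(0,t_k)\geq1-\theta_k .
\]

If $k$ is odd, then $w_0=0$ on $A_k\setminus U$, so $w(\cdot,\delta^2)\leq2\delta$ on $E_k$ by Proposition~\ref{prop:spikes}. The function
\[
\eta(x,t)=\frac{M-w(x,t+\delta^2)}{M-2\delta}
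\]
is thus non-negative, and $\eta(\cdot,0)\geq1$ on $E_k$. It satisfies $L\eta=0$ for the operator $L$ of the solution $w(x,t+\delta^2)$. By \eqref{eq:theta},
\[
w(0,t_k+\delta^2)\leq2\delta+M\theta_k .
\]

Letting $k\to\infty$ through even and through odd integers, we obtain
\[
\limsup_{t\to\infty}w(0,t)\geq1\qquad\text{and}\qquad\liminf_{t\to\infty}w(0,t)\leq2\delta<\ve ,
\]
which proves Theorem~\ref{thm:osc}. \qed

\end{document}
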